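\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\dbm}{d_{\mathrm{BM}}}

\begin{document}

\title[Projections onto $p$-Bergman spaces]{Projections onto $p$-Bergman spaces and the isomorphism problem on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain, with no condition on its boundary, and let $V$ be the volume density of its complete K\"ahler-Einstein metric. The Bergman projection with weight $V^{1-2/p}$ is shown to map $L^p(\Omega)$ boundedly onto $A^p(\Omega)$ for all $1\le p\le2$ when $n\le4$, and for $\frac{4n-2}{2n+7}<p\le2$ when $n\ge5$. The bound depends only on $n$ and $p$. As applications, we show that the Banach-Mazur distance from $A^p(\Omega)$ to $\ell^p$ is bounded independently of $\Omega$, identify the dual of $A^p(\Omega)$, and obtain linear solution operators for $\db$ with $L^p$ estimates in the invariant metric. For each $2<p<\infty$ and $n\ge3$, a smooth bounded pseudoconvex domain is constructed whose $p$-Bergman space is not isomorphic to a complemented subspace of any $L^p$ space.
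\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a bounded domain $\Omega\subset\C^n$ and $1\le p<\infty$, let $A^p(\Omega)$ be the space of holomorphic functions in $L^p(\Omega)$. Integrals in which no measure is shown are Lebesgue integrals. The theory of $A^2(\Omega)$ starts from two facts that hold on every domain: there is a bounded linear projection from $L^2(\Omega)$ onto $A^2(\Omega)$, and $A^2(\Omega)$ is isomorphic to $\ell^2$. This paper asks what remains of them for $p\ne2$.

The ordinary Bergman projection does not give an answer. On the punctured disc it fails to reproduce $1/z$, which lies in $A^p$ for $p<2$, and there are pseudoconvex domains on which it is $L^p$-bounded only for $p=2$ (cf. \cite{Z}). The $p$-Bergman theory of Chen-Zhang \cite{CZ} and Chen-Xiong \cite{CX} uses the metric projection instead. This map is nonlinear, and it is shown in \cite{CX} that it is not even well defined for $p=1$. The same paper raises the question of estimating the Banach-Mazur distance
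$$
\dbm(X,Y)=\inf\left\{\|T\|\,\|T^{-1}\|:\ T:X\to Y\ \text{is an isomorphism}\right\}
$$
between two $p$-Bergman spaces. It gives bounds for pairs $\Omega'\subset\Omega$ such that every element of $A^p(\Omega')$ extends to an element of $A^p(\Omega)$.

Suppose that $\Omega$ is pseudoconvex. By Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}, it carries a unique complete K\"ahler metric
$$
\omega=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k\qquad\text{with}\qquad \omega=i\partial\db\log V,\quad V:=\det(g_{j\bar k}).
$$
Let $P_p$ be the orthogonal projection of $L^2(\Omega,V^{1-2/p})$ onto its subspace of holomorphic functions, and let $\mathcal K_p(z,w)$ be the reproducing kernel of this subspace. Set
$$
p_n:=\frac{4n-2}{2n+7}=2-\frac{16}{2n+7}.
$$
Observe that $p_n<1$ for $n\le4$. Our first main result is the following

\begin{theorem}\label{th:proj}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$. Let $1\le p\le2$, and assume $p>p_n$ if $n\ge5$. Then
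\begin{equation}\label{eq:kernel}
P_pu(z)=\int_\Omega\mathcal K_p(z,\cdot)\,u\,V^{1-2/p}
\end{equation}
defines a bounded linear projection of $L^p(\Omega)$ onto $A^p(\Omega)$. Its norm is at most a constant depending only on $n$ and $p$.
\end{theorem}

\begin{remark}
For $n=1$ this is the classical projection of Bers \cite{Bers}, which comes from the uniformization theorem. On the ball, $\mathcal K_p(z,w)V(w)^{1-2/p}$ is a constant multiple of the off-diagonal $p$-Bergman kernel $K_p(z,w)$ computed in \cite{CZ}. On a general domain, $K_p(\cdot,w)$ is a weighted $L^2$ Bergman kernel for $1\le p\le2$, but the weight varies with $w$ (cf. \cite{CX}). In \eqref{eq:kernel} one weight serves all points.
\end{remark}

Theorem \ref{th:proj} leads to a bound for the Banach-Mazur distance that involves no geometric information about the domains.

\begin{theorem}\label{th:BM}
Let $\Omega$ and $p$ be as in Theorem \ref{th:proj}. Then
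$$
\dbm\left(A^p(\Omega),\ell^p\right)\le C(n,p).
$$
In particular, $A^p(\Omega)$ has an unconditional basis, and $\dbm(A^p(\Omega),A^p(\Omega'))\le C(n,p)^2$ for any two bounded pseudoconvex domains $\Omega,\Omega'\subset\C^n$.
\end{theorem}

That $A^p$ of the disc is isomorphic to $\ell^p$ is due to Lindenstrauss-Pe{\l}czy\'nski \cite{LP}. Their argument applies whenever a bounded projection is available, for instance on the ball and on strongly pseudoconvex domains. See Coifman-Rochberg \cite{CR} for symmetric domains, Fletcher \cite{F} for integrable quadratic differentials on Riemann surfaces, and Chakrabarti-Edholm \cite{CE} for bounded projections on certain Reinhardt domains. These results rest on an explicit kernel, a symmetry, or a regular boundary. We know of no earlier projection theorem with $p\neq2$ for arbitrary pseudoconvex domains in dimension $n\ge2$.

For $p>2$ the situation is entirely different. We say that a normed space $X$ \emph{factors through} $Z$ \emph{with constant} $C$ if there are linear maps $J:X\to Z$ and $S:Z\to X$ with $SJ=\mathrm{id}_X$ and $\|S\|\,\|J\|\le C$. Our second main result is

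\begin{theorem}\label{th:p>2}
Let $2<p<\infty$ and $n\ge3$. There exist a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^\infty$ boundary and a constant $C$ with the following properties:
\begin{enumerate}
\item[$(1)$] every finite-dimensional subspace of $\ell^p$ factors through $A^p(\Omega)$ with constant $C$;
\item[$(2)$] $A^p(\Omega)$ is not isomorphic to a complemented subspace of any space $L^p(\mu)$.
\end{enumerate}
\end{theorem}

Thus no linear projection of $L^p(\Omega)$ onto $A^p(\Omega)$ is bounded on this domain, and $A^p(\Omega)$ has infinite Banach-Mazur distance from $A^p$ of the ball. In two dimensions the isomorphism problem is therefore settled for all exponents.

\begin{corollary}
Let $n\in\{3,4\}$ and $1\le p<\infty$. The $p$-Bergman spaces of all bounded pseudoconvex domains in $\C^n$ are mutually isomorphic if and only if $p\le2$.
\end{corollary}

Chen and Zhang \cite{CZ} ask when point evaluations on $A^p(\Omega)$ can be represented by functions in $A^q(\Omega)$, where $\frac1p+\frac1q=1$. Once the weight is inserted, every functional has a holomorphic representative.

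\begin{corollary}\label{cor:dual}
Let $\Omega$ and $p$ be as in Theorem \ref{th:proj}. The pairing $\int_\Omega f\bar g\,V^{1-2/p}$ identifies $A^p(\Omega)^\ast$, up to equivalence of norms, with the space of $g\in\mathcal O(\Omega)$ such that
$$
\int_\Omega|g|^qV^{2-q}<\infty\quad(p>1),\qquad\qquad\sup_\Omega\,|g|/V<\infty\quad(p=1).
$$
\end{corollary}

Theorem \ref{th:proj} is proved together with an estimate for $\db$. Let $|f|_\omega$ be the pointwise norm of a form $f$ with respect to $\omega$.

\begin{theorem}\label{th:dbar}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$. Let $1\le k\le n$ and $1\le p<2$ satisfy
\begin{equation}\label{eq:range}
\frac2p-1<\frac{8k}{2n-1}.
\end{equation}
There is a linear operator $T$ such that, for every $\db$-closed $(0,k)$-form $f$ with $|f|_\omega\in L^p(\Omega)$,
$$
\db Tf=f\qquad\text{and}\qquad\int_\Omega|Tf|_\omega^p\le C(n,p)\int_\Omega|f|_\omega^p.
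$$
\end{theorem}

For $k=1$, condition \eqref{eq:range} reads $p>p_n$. For $n\le4$ it holds in all degrees and for all $1\le p<2$. By Yau's Schwarz lemma \cite{Yau}, $|f|_\omega$ is bounded by a multiple of the Euclidean norm of $f$, and near the boundary it is usually much smaller.

The idea behind Theorem \ref{th:proj} is to regard an element of $A^p(\Omega)$ as a section of the $(2/p)$-th power of the canonical bundle. By the Einstein equation, all curvature terms in the Weitzenb\"ock formulas of this bundle are constants, however wild the full curvature tensor may be. For $p<2$ there is moreover a spectral gap of size $2/p-1$. It remains to compare the decay produced by the gap with the growth of volume. Such comparisons are a standard tool in Riemannian geometry, going back to Cheeger-Gromov-Taylor \cite{CGT}; see also Sturm \cite{St}. The weighted heat estimate we use is that of Davies and Gaffney \cite{Da}. The closest results for $\db$ that we know are those of Berndtsson \cite{Be} and X.-D. Li \cite{Li}. They use positivity of the zero-order term in the real Weitzenb\"ock formula, and in our situation this term is in general negative.

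The proof of Theorem \ref{th:p>2} realizes a given subspace of $\ell^p$ by residues on an algebraic curve. This is modelled on the fact that every linear code comes from a curve (cf. \cite{PSW}). Passing from a sequence of weights to one smooth Hartogs domain is a familiar device in counterexamples for $\db$ (compare \cite{FS}).

We have not been able to decide the remaining cases.

\begin{problem}
Do Theorems \ref{th:proj} and \ref{th:BM} hold for $n\ge5$ and $1\le p\le p_n$?
\end{problem}

\begin{problem}
Is $A^p(\Omega)$ isomorphic to $\ell^p$ for every $2<p<\infty$ and every bounded pseudoconvex domain in $\C$ or $\C^2$?
\end{problem}

\section{The heat semigroup of the K\"ahler-Einstein metric}

In this section $\Omega$ is a bounded pseudoconvex domain, $1\le p<2$ is fixed, and
$$
\varepsilon:=\frac2p-1\in(0,1].
$$
Constants denoted by $C$ or $c$ are positive and do not depend on $\Omega$.

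\subsection{Weitzenb\"ock formulas}
The Riemannian metric with K\"ahler form $\omega$ is complete, has real dimension $2n$, and has Ricci curvature $-1$. Its volume is a constant multiple of the measure $\mu$ with Lebesgue density $V$. We write $d(x,y)$ for its distance and $B(x,r)$ for its balls. For a real function $\psi$ we have $|\db\psi|_\omega^2=\frac12|\nabla\psi|^2$.

Let $L$ be the trivial line bundle with the Hermitian metric $V^{-2/p}$. Its curvature form is $(1+\varepsilon)\omega$. We view $(0,k)$-forms as $L$-valued and set
$$
|f|_L:=|f|_\omega V^{-1/p},\qquad\|f\|_r:=\left(\int_\Omega|f|_L^r\,d\mu\right)^{1/r}.
$$
The metric is chosen so that
\begin{equation}\label{eq:norms}
\|f\|_p^p=\int_\Omega|f|_\omega^p\qquad\text{and}\qquad\|f\|_2^2=\int_\Omega|f|_\omega^2\,V^{1-2/p}.
\end{equation}
Until the end of \S\,3, the spaces $L^r$, the inner product $(\cdot,\cdot)$ and all adjoints refer to these norms. Put $D:=\db+\db^\ast$ and $\Box:=D^2$. Both operators are essentially self-adjoint on $C_0^\infty$, because $\omega$ is complete. By \eqref{eq:norms}, $P_p$ is the orthogonal projection onto the kernel of $\Box$ in degree $0$.

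\begin{lemma}\label{lm:W}
Let $\nabla=\nabla'+\nabla''$ be the natural connection on $\Lambda^{0,k}\otimes L$. Then
$$
\Box=\nabla''^\ast\nabla''+k\varepsilon=\tfrac12\nabla^\ast\nabla+\kappa_k,
$$
where $\kappa_k$ is a constant and $\kappa_k\ge-n$.
\end{lemma}

\begin{proof}
In the Bochner-Kodaira formula for $(0,k)$-forms, the difference $\Box-\nabla''^\ast\nabla''$ is given by the action of the curvature of $L$ plus the Ricci form. This sum is $(1+\varepsilon)\omega-\omega=\varepsilon\omega$, which acts as multiplication by $k\varepsilon$. Next, $\nabla'^\ast\nabla'-\nabla''^\ast\nabla''$ is the $\omega$-trace of the curvature of $\Lambda^{0,k}\otimes L$. The factor $L$ contributes $n(1+\varepsilon)$. The factor $\Lambda^{0,k}\cong\Lambda^kT^{1,0}$ contributes the action of the Ricci tensor, which is $-k$. Hence $\kappa_k=k\varepsilon-\frac12\left(n(1+\varepsilon)-k\right)\ge-n$.
\end{proof}

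The first identity gives
\begin{equation}\label{eq:gap}
\|Df\|_2^2\ge k\varepsilon\|f\|_2^2
\end{equation}
for all $(0,k)$-forms $f$ in the domain of $D$. Let $H_s(x,y)$ be the kernel of the scalar semigroup $e^{s\Delta/2}$ with respect to $\mu$. The second identity and the domination theorem for semigroups (cf. \cite{HSU}, \cite{G}) give
\begin{equation}\label{eq:dom}
|e^{-s\Box}f(x)|_L\le e^{ns}\int_\Omega H_s(x,y)\,|f(y)|_L\,d\mu(y).
\end{equation}

\subsection{Weighted $L^2$ estimates}

\begin{lemma}\label{lm:DG}
Let $\psi$ be a Lipschitz function, bounded from below, with $|\nabla\psi|\le b$. For every $(0,k)$-form $f\in L^2$ and every $s>0$,
\begin{align}
\|e^\psi e^{-s\Box}f\|_2&\le e^{-(k\varepsilon-b^2/2)s}\,\|e^\psi f\|_2,\label{eq:DG1}\\
s\,\|e^\psi De^{-s\Box}f\|_2^2&\le e^{b^2s}\left(1+2b^2se^{b^2s}\right)\|e^\psi f\|_2^2.\label{eq:DG2}
\end{align}
\end{lemma}

\begin{proof}
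Replacing $\psi$ by $\min\{\psi,j\}$ and using monotone convergence, we may assume that $\psi$ is bounded. The commutator $[D,\psi]$ is Clifford multiplication by $\db\psi$, so $|[D,\psi]\xi|_L^2=\frac12|\nabla\psi|^2|\xi|_L^2$. Put $f_s:=e^{-s\Box}f$ and $\xi_s:=e^\psi f_s$. Since
$$
e^\psi Df_s=D\xi_s-[D,\psi]\xi_s,\qquad e^{-\psi}D(e^{2\psi}f_s)=D\xi_s+[D,\psi]\xi_s,
$$
we obtain
\begin{equation}\label{eq:energy}
\frac12\frac d{ds}\|\xi_s\|_2^2=-\mathrm{Re}\left(Df_s,D(e^{2\psi}f_s)\right)\le-\|D\xi_s\|_2^2+\frac{b^2}2\|\xi_s\|_2^2.
\end{equation}
Together with \eqref{eq:gap} this proves \eqref{eq:DG1}.

We also have $\|e^\psi Df_\sigma\|_2^2\le2\|D\xi_\sigma\|_2^2+b^2\|\xi_\sigma\|_2^2$. Integrating \eqref{eq:energy} and using \eqref{eq:DG1}, we get
$$
\int_0^s\|e^\psi Df_\sigma\|_2^2\,d\sigma\le\|\xi_0\|_2^2+2b^2\int_0^s\|\xi_\sigma\|_2^2\,d\sigma\le\left(1+2b^2se^{b^2s}\right)\|\xi_0\|_2^2.
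$$
Finally, $Df_s=e^{-(s-\sigma)\Box}Df_\sigma$. So \eqref{eq:DG1}, applied to each component of $Df_\sigma$, gives $\|e^\psi Df_s\|_2^2\le e^{b^2s}\|e^\psi Df_\sigma\|_2^2$ for $0<\sigma<s$. This proves \eqref{eq:DG2}.
\end{proof}

\subsection{$L^p$ estimates}
Put $h:=\sqrt{2n-1}$. We use two consequences of the lower bound on the Ricci curvature. The Bishop-Gromov theorem gives
\begin{equation}\label{eq:BG}
\mu(B(y,R))\le C\,(R/r)^{2n}e^{hR}\,\mu(B(y,r)),\qquad0<r\le1,\ R\ge r.
\end{equation}
The Li-Yau estimate \cite{LY}, combined with \eqref{eq:BG}, gives
\begin{equation}\label{eq:LY}
H_s(x,y)\le\frac C{\mu(B(y,\sqrt s))}\exp\left(-\frac{d(x,y)^2}{Cs}\right),\qquad0<s\le1.
\end{equation}
In both inequalities $C$ depends only on $n$. No lower bound on the volume of balls is needed.

\begin{lemma}\label{lm:majorant}
Let $A>h$ and $0<s\le1$, and let $f\ne0$ be a form in $C_0^\infty$. There is a bounded positive function $M$ on $\Omega$ such that
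\begin{enumerate}
\item[$(1)$] $\int_\Omega M^p\,d\mu\le C\|f\|_p^p$;
\item[$(2)$] $|e^{-s\Box}f|_L\le CM$;
\item[$(3)$] $\log M$ is Lipschitz with constant $A/(p\sqrt s)$.
\end{enumerate}
Here $C$ depends only on $n$ and $A$.
\end{lemma}

\begin{proof}
Define
$$
M(x)^p:=\int_\Omega\frac{e^{-A\,d(x,y)/\sqrt s}}{\mu(B(y,\sqrt s))}\,|f(y)|_L^p\,d\mu(y).
$$
Property $(3)$ follows from the triangle inequality. By \eqref{eq:BG},
$$
\int_\Omega e^{-A\,d(x,y)/\sqrt s}\,d\mu(x)\le C\mu(B(y,\sqrt s))\sum_{j\ge1}j^{2n}e^{hj}e^{-A(j-1)}.
$$
The series converges because $A>h$, and $(1)$ follows from Fubini's theorem. Since $H_s(x,\cdot)$ has mass at most one, \eqref{eq:dom} and Jensen's inequality give
$$
|e^{-s\Box}f(x)|_L^p\le e^{2n}\int_\Omega H_s(x,y)\,|f(y)|_L^p\,d\mu(y).
$$
By \eqref{eq:LY}, the right side is at most $CM(x)^p$.
\end{proof}

\begin{proposition}\label{prop:heat}
There are constants $C,c>0$, depending only on $n$ and $p$, such that the following hold for every $(0,k)$-form $f\in L^2\cap L^p$:
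\begin{enumerate}
\item[$(1)$] for any $k\ge0$ and $0<s\le2$,
$$
\|e^{-s\Box}f\|_p+\sqrt s\,\|De^{-s\Box}f\|_p\le C\|f\|_p;
$$
\item[$(2)$] if $k$ satisfies \eqref{eq:range}, then for all $s>0$,
$$
\|e^{-s\Box}f\|_p+\sqrt s\,\|De^{-s\Box}f\|_p\le Ce^{-cs}\|f\|_p.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
By density and Fatou's lemma we may assume $0\neq f\in C_0^\infty$. Fix $A>h$. For $0<s\le1$, take $M$ from Lemma \ref{lm:majorant} and put
$$
\psi:=-\frac{2-p}2\log M.
$$
This function is bounded from below, and $|\nabla\psi|\le b:=\varepsilon A/(2\sqrt s)$. By Lemma \ref{lm:majorant},
\begin{equation}\label{eq:in}
\|e^\psi e^{-s\Box}f\|_2^2\le C\int_\Omega M^p\,d\mu\le C\|f\|_p^p.
\end{equation}
On the other hand, H\"older's inequality shows that every form $\xi$ satisfies
\begin{equation}\label{eq:out}
\|\xi\|_p\le\|e^\psi\xi\|_2\left(\int_\Omega M^p\,d\mu\right)^{\frac1p-\frac12}\le C\,\|e^\psi\xi\|_2\,\|f\|_p^{1-p/2}.
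\end{equation}

$(1)$ Parts $(1)$ and $(2)$ of Lemma \ref{lm:majorant} give $\|e^{-s\Box}f\|_p\le C\|f\|_p$ for $s\le1$, and hence for $s\le2$. Now apply \eqref{eq:DG2} to $e^{-s\Box}f$. Since $b^2s\le A^2/4$, we infer from \eqref{eq:in} and \eqref{eq:out} that $\sqrt s\,\|De^{-2s\Box}f\|_p\le C\|f\|_p$ for $s\le1$.

$(2)$ Condition \eqref{eq:range} says that $\varepsilon h^2<8k$. So we may choose $A>h$ with $\varepsilon A^2<8k$. Take $s=1$ above. Then
$$
c_0:=k\varepsilon-\frac{b^2}2=\varepsilon\left(k-\frac{\varepsilon A^2}8\right)>0.
$$
Apply \eqref{eq:DG1} to $e^{-\Box}f$. With \eqref{eq:in} and \eqref{eq:out} this gives
$$
\|e^{-(1+\sigma)\Box}f\|_p\le Ce^{-c_0\sigma}\|f\|_p,\qquad\sigma\ge0.
$$
For $s\ge2$ we write $De^{-s\Box}=De^{-\Box}e^{-(s-1)\Box}$ and use $(1)$. The assertion follows with $c=c_0/2$.
\end{proof}

\section{The case $1\le p\le2$}

The statements about $A^p(\Omega)$ are trivial for $p=2$. We therefore assume $p<2$ and keep the notation of \S\,2.

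\subsection{Proofs of Theorem \ref{th:dbar} and Theorem \ref{th:proj}}
We need the following standard fact. If $f\in L^p$ and $\db f=0$, then there are $f_j\in C_0^\infty$ with
\begin{equation}\label{eq:approx}
\|f_j-f\|_p+\|\db f_j\|_p\to0.
\end{equation}
Indeed, completeness provides functions $\chi_j\in C_0^\infty(\Omega)$ with $0\le\chi_j\uparrow1$ and $\sup|\nabla\chi_j|\to0$, and it suffices to mollify $\chi_jf$.

\begin{proof}[Proof of Theorem \ref{th:dbar}]
By \eqref{eq:gap}, $\Box$ has a bounded inverse on $L^2$ in every positive degree. Define
$$
N:=\Box^{-1}=\int_0^\infty e^{-s\Box}\,ds,\qquad T:=\db^\ast N=\int_0^\infty\db^\ast e^{-s\Box}\,ds.
$$
For a form $\xi$ of pure degree we have $|\db^\ast\xi|_L\le|D\xi|_L$. Hence Proposition \ref{prop:heat}/$(2)$ gives
\begin{equation}\label{eq:NT}
\|Nf\|_p+\|Tf\|_p\le C\|f\|_p,\qquad f\in L^2\cap L^p,
\end{equation}
in degree $k$, and also in degree $k+1$, where \eqref{eq:range} holds as well. Thus $T$ extends to a bounded operator on $L^p$ in these degrees.

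Let $f\in L^p$ be $\db$-closed and take $f_j$ as in \eqref{eq:approx}. The Hodge decomposition gives $f_j=\db Tf_j+T\db f_j$. Since $Tf_j\to Tf$ and $T\db f_j\to0$ in $L^p$, we get $\db Tf=f$ in the sense of distributions. The estimate follows from \eqref{eq:NT} and \eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proj}]
By assumption, \eqref{eq:range} holds for $k=1$. For functions $v\in L^2$ with $\db v\in L^2$ we have Kohn's formula
\begin{equation}\label{eq:Kohn}
P_pv=v-T\db v.
\end{equation}
Let $u\in L^2\cap L^p$ and $v:=e^{-\Box}u$. Then $P_pu=P_pv$, and $\|v\|_p+\|\db v\|_p\le C\|u\|_p$ by Proposition \ref{prop:heat}/$(1)$. Now \eqref{eq:NT} and \eqref{eq:Kohn} yield
$$
\|P_pu\|_p\le C(n,p)\,\|u\|_p.
$$
Hence $P_p$ extends to a bounded operator on $L^p(\Omega)$. It takes values in $A^p(\Omega)$, because this subspace is closed. If $f\in A^p(\Omega)$ and $f_j$ are as in \eqref{eq:approx}, then $P_pf_j=f_j-T\db f_j\to f$. Thus $P_pf=f$.

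Finally, for fixed $z$ the functional $u\mapsto P_pu(z)$ is bounded on $L^p(\Omega)$, and it is given by \eqref{eq:kernel} on $C_0^\infty(\Omega)$. It follows that $\mathcal K_p(z,\cdot)V^{1-2/p}$ belongs to the dual of $L^p(\Omega)$, and that \eqref{eq:kernel} holds for all $u\in L^p(\Omega)$.
\end{proof}

\begin{remark}
We have used only that $\omega$ is complete with Ricci form $-\omega$, and that $L$ has curvature $(2/p)\omega$. So the same proof applies to $L=K_X^2$ on any complete K\"ahler-Einstein manifold $X$ of negative Ricci curvature and dimension at most four. The projection onto holomorphic sections of $K_X^2$ is then bounded on $L^1$, and by duality on $L^\infty$, by an absolute constant.
\end{remark}

\subsection{Proof of Theorem \ref{th:BM}}
We follow the discretization argument of \cite{LP}. Let $\eta:=1/(2\|P_p\|)$. By Cauchy's estimates, the unit ball of $A^p(\Omega)$ is uniformly Lipschitz on each compact subset of $\Omega$. Hence, up to a null set, $\Omega$ can be divided into countably many cubes so small that the operator $E$ of averaging over these cubes satisfies
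$$
\|f-Ef\|_p\le\eta\|f\|_p,\qquad f\in A^p(\Omega).
$$
The operator $E$ is a contraction on $L^p(\Omega)$, and its range is isometric to $\ell^p$. On $A^p(\Omega)$ we have $\|P_pE-\mathrm{id}\|\le1/2$. Taking $J=E$ and $S=(P_pE)^{-1}P_p$, we see that $Z:=A^p(\Omega)$ factors through $\ell^p$ with constant $2\|P_p\|$.

It remains to follow the constants in Pe{\l}czy\'nski's decomposition method \cite{Pe}. Write $\sim$ for an isomorphism whose distortion is bounded in terms of $p$ and $\|P_p\|$. We have $\ell^p\sim Z\oplus W$ for some $W$. The space $Z$ is infinite-dimensional, since it contains the polynomials. Every infinite-dimensional closed subspace of $\ell^p$ contains a subspace that is $2$-isomorphic to $\ell^p$ and $2$-complemented in $\ell^p$. So $Z\sim\ell^p\oplus W'$ for some $W'$. Therefore
$$
Z\sim\ell^p\oplus\ell^p\oplus W'\sim\ell^p\oplus Z\sim\ell^p(Z)\oplus\ell^p(W)\oplus Z\sim\ell^p(Z)\oplus\ell^p(W)\sim\ell^p.
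$$
Since $\|P_p\|\le C(n,p)$, the proof is complete.

\subsection{Proof of Corollary \ref{cor:dual}}
The pairing in the statement is $(f,g)$, and the condition on $g$ means $\|g\|_q<\infty$. Such a $g$ defines a functional $\ell_g$ on $A^p(\Omega)$ with $\|\ell_g\|\le\|g\|_q$.

Let $u\in C_0^\infty(\Omega)$ and $\gamma:=N\db u$. The form $\gamma$ is smooth and $u-P_pu=\db^\ast\gamma$. Both $\gamma$ and $\db^\ast\gamma$ lie in $L^p$ by \eqref{eq:NT}, so $\db^\ast(\chi_j\gamma)\to\db^\ast\gamma$ in $L^p$. Since $g$ is holomorphic, $(\db^\ast(\chi_j\gamma),g)=0$. Hence $(u,g)=(P_pu,g)$, and so $\|g\|_q\le\|P_p\|\,\|\ell_g\|$.

Conversely, let $\ell\in A^p(\Omega)^\ast$. Then $\ell\circ P_p=(\cdot,g)$ for some $g\in L^q$. Since $P_p\db^\ast\xi=0$ for every test form $\xi$, the function $g$ is holomorphic, and $\ell=\ell_g$.

\section{The case $2<p<\infty$}

Fix $2<p<\infty$. Let $\ell^p_N$ be $\C^N$ with the $p$-norm. Call a subspace $X\subset\ell_N^p$ \emph{generic} if
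\begin{equation}\label{eq:X}
X=\Big\{x\in\C^N:\ \sum_{j=1}^Nx_jv_j=0\Big\},
\end{equation}
where $r\ge3$ and $v_1,\dots,v_N$ are pairwise linearly independent vectors spanning $\C^{r+1}$. There is a sequence of generic subspaces such that each finite-dimensional subspace of $\ell^p$ is within Banach-Mazur distance $2$ of one of them. To see this, truncate the coordinates, add zero coordinates to raise the codimension, and move the $v_j$ slightly to rational vectors in general position.

\subsection{Residues on algebraic curves}
Let $E$ be a holomorphic line bundle on a Riemann surface. By a \emph{positively curved density} on $E$ we mean a rule that assigns a measure $m(\eta)$ to each local section $\eta$, in such a way that in a holomorphic frame and a holomorphic coordinate $\zeta$,
$$
m(\eta)=|\eta|^pe^{-\varphi}\,i\,d\zeta\wedge d\bar\zeta
$$
with $\varphi$ smooth and strictly subharmonic. A change of frame or coordinate alters $\varphi$ by a harmonic function.

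\begin{lemma}\label{lm:curve}
Let $X$ be generic. There exist a compact Riemann surface $\mathcal C\subset\mathbb P^r$, points $a_1,\dots,a_N\in\mathcal C$, and a line bundle $E$ with isomorphisms $E_{a_j}\cong\C$, such that the vector $x(\eta):=(\eta(a_j))_j\in\C^N$ has the following properties:
\begin{enumerate}
\item[$(1)$] $x$ maps $H^0(\mathcal C,E)$ onto $X$;
\item[$(2)$] given a linear right inverse $J:X\to H^0(\mathcal C,E)$ of $x$ and an open set $U$ containing all $a_j$, there is a positively curved density $m$ on $E$ with
$$
\int_{\mathcal C}m(Jy)\le2\|y\|^p\quad(y\in X),\qquad\|x(\eta)\|^p\le2\int_Um(\eta)\quad(\eta\in H^0(U,E)).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j:=[v_j]\in\mathbb P^r$. These points are distinct. For large $e$, their ideal sheaf is generated by forms of degree $e$. By Bertini's theorem, $r-1$ general hypersurfaces of degree $e$ through the $a_j$ meet transversally in a smooth curve $\mathcal C$. Let $H:=\mathcal O(1)|_{\mathcal C}$. Since $\mathcal C$ is a complete intersection, it is connected, every section of $H$ comes from a linear form, and its canonical bundle is $K=H^\kappa$ with $\kappa=(r-1)e-r-1$ (cf. \cite{Ha}, Exercises II.8.4 and III.5.5). We take $e$ so large that $(p-2)\kappa>p$. Put
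$$
E:=K\otimes H^{-1}\otimes\mathcal O(a_1+\dots+a_N).
$$

$(1)$ A section $\eta$ of $E$ is a meromorphic $1$-form with values in the tautological bundle $H^{-1}$, with at most simple poles at the $a_j$. Its residue at $a_j$ lies in $\C v_j$, and we identify $E_{a_j}$ with $\C$ by writing this residue as $\eta(a_j)v_j$. By Serre duality, a vector $y\in\C^N$ is attained by a global section if and only if $\sum y_j\lambda(v_j)=0$ for all $\lambda\in H^0(\mathcal C,H)$. These $\lambda$ are the linear forms, so the condition is \eqref{eq:X}.

$(2)$ Fix an area form $\omega_0$ on $\mathcal C$, and let $\Theta_K$ be the curvature of the induced metric on $K$. Give each $\mathcal O(a_j)$ a metric of positive curvature $\Theta_j$, and let $\sigma_j$ be its canonical section. With $\delta=\deg H$,
\begin{equation}\label{eq:degree}
\frac p2\deg E-\deg K-N=\left(\frac p2-1\right)(\kappa\delta+N)-\frac p2\,\delta>0.
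\end{equation}
Hence $E$ has a smooth metric $|\cdot|_E$ whose curvature $\Theta_E$ satisfies
\begin{equation}\label{eq:curv}
\frac p2\Theta_E-\Theta_K-\sum_j\Theta_j>0.
\end{equation}
For $0<\tau<1$ and positive numbers $b_j$, define
$$
m_\tau(\eta):=\frac{|\eta|_E^p\ \omega_0}{|\log\tau|\,\prod_j\left(|\sigma_j|^2+\tau^{b_j}\right)}.
$$
Write the metric on $\mathcal O(a_j)$ locally as $e^{-\phi_j}$. Then $\log(|\sigma_j|^2+\tau^{b_j})+\phi_j$ is subharmonic, being the logarithm of a sum of two log-subharmonic functions. Thus \eqref{eq:curv} shows that $m_\tau$ is positively curved.

Let $\zeta$ be a coordinate centred at $a_j$. For any constant $t>0$, the integral of $(t|\zeta|^2+\tau^{b_j})^{-1}$ over a fixed small disc is asymptotic to $\pi t^{-1}b_j|\log\tau|$ as $\tau\to0$. Away from the $a_j$, the density tends to zero. Hence there are $c_j>0$, independent of the $b_j$, such that
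$$
\int_{\mathcal C}m_\tau(\eta)\to\sum_jc_jb_j|\eta(a_j)|^p
$$
for every continuous section $\eta$. Take $b_j=1/c_j$. Since $X$ is finite-dimensional, the first inequality holds for all small $\tau$.

On a sufficiently small fixed disc about $a_j$, and for all small $\tau$, the density differs from a constant multiple of $|\log\tau|^{-1}(t|\zeta|^2+\tau^{b_j})^{-1}$, for a suitable $t$, by a factor as close to $1$ as we please. This model is radial. So the mean-value inequality for $|\eta|^p$ gives the second inequality for all small $\tau$, uniformly in $\eta$. Put $m:=m_\tau$ for such a $\tau$.
\end{proof}

Inequality \eqref{eq:degree} is the essential use of $p>2$. We next move from $\mathcal C$ to a curve in $\C^2$. We use the following theorem of Forstneri\v c-Wold \cite{FW}: if a smoothly bounded compact bordered Riemann surface has a $C^1$ embedding in $\C^2$ that is holomorphic in the interior, then its interior has a proper holomorphic embedding in $\C^2$.

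\begin{lemma}\label{lm:open}
Let $X$ be generic. There exist a closed connected complex submanifold $R\subset\C^2$ of dimension one, an open set $R_0\subset\subset R$, a positively curved density $m$ on the trivial bundle over $R$, and linear maps $J:X\to\mathcal O(R)$ and $S:\mathcal O(R_0)\to X$, such that $SJ=\mathrm{id}_X$ and
$$
\int_Rm(Jy)\le2\|y\|^p,\qquad\|Sf\|^p\le3^p\int_{R_0}m(f).
$$
\end{lemma}

\begin{proof}
Take $\mathcal C$ and $E$ from Lemma \ref{lm:curve}. The lines joining the $a_j$ to the points of $\mathcal C$, together with the tangents at the $a_j$, fill finitely many surfaces. Project $\mathcal C$ to $\mathbb P^2$ from a linear subspace of codimension three that misses these surfaces. This map is birational onto its image, and it sends each $a_j$ to a smooth point. Remove the preimages of the singular points and of a line avoiding the images of the $a_j$. We obtain a nonempty finite set $\Sigma$, containing no $a_j$, and an injective holomorphic immersion of $\mathcal C\setminus\Sigma$ into $\C^2$.

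Choose $U\subset\subset\mathcal C\setminus\Sigma$ containing the $a_j$, and take $J$ and $m$ as in Lemma \ref{lm:curve}. Let $\Pi$ be any linear projection of $\C^N$ onto $X$. Let $\mathcal C_\rho$ be the complement of closed coordinate discs of radius $\rho$ about the points of $\Sigma$. We claim that for small $\rho$,
\begin{equation}\label{eq:claim}
\|x(\eta)-\Pi x(\eta)\|^p\le\int_{\mathcal C_\rho}m(\eta),\qquad\eta\in H^0(\mathcal C_\rho,E).
\end{equation}
Otherwise there are $\rho_i\to0$ and sections $\eta_i$ with $\int_{\mathcal C_{\rho_i}}m(\eta_i)\le1$ and $\|x(\eta_i)-\Pi x(\eta_i)\|\ge1$. A subsequence converges locally uniformly on $\mathcal C\setminus\Sigma$ to a section $\eta$ with $\int m(\eta)\le1$. Isolated singularities of $L^p$ holomorphic functions are removable for $p\ge2$, so $\eta\in H^0(\mathcal C,E)$. Then $x(\eta)\in X$, which contradicts $\|x(\eta)-\Pi x(\eta)\|\ge1$.

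Fix $\rho$ such that \eqref{eq:claim} holds and $U\subset\mathcal C_\rho$. Put $R_0:=\mathcal C_\rho$, $R:=\mathcal C_{\rho/2}$ and $S\eta:=\Pi x(\eta)$. The bound for $S$ follows from \eqref{eq:claim} and Lemma \ref{lm:curve}. The bundle $E$ is trivial over the open Riemann surface $R$, and $R$ embeds properly in $\C^2$ by the theorem just quoted.
\end{proof}

\subsection{Plurisubharmonic weights on a ball}
Let $\mathbb B_t\subset\C^2$ be the ball of radius $t$ centred at the origin. We abbreviate plurisubharmonic to psh.

\begin{proposition}\label{prop:weight}
There is a constant $C_0$, depending only on $p$, with the following property. Let $X$ be generic and let $B\subset\mathbb B_1$ be an open ball. Then there exist a smooth psh function $\varphi\ge0$ near $\overline{\mathbb B}_3$ that vanishes on some open ball in $B$, a number $c>0$, and linear maps $J:X\to\mathcal O(\C^2)$ and $S:\mathcal O(B)\to X$, such that $SJ=\mathrm{id}_X$ and
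\begin{equation}\label{eq:weight}
c\int_{\mathbb B_3}|Jy|^pe^{-\varphi}\le C_0\|y\|^p,\qquad\|Sf\|^p\le C_0\,c\int_B|f|^pe^{-\varphi}.
\end{equation}
\end{proposition}

\begin{proof}
Take the data of Lemma \ref{lm:open}. After an affine change of coordinates, $\overline R_0$ lies in a ball $B'\subset\subset B$. Choose an entire function $F$ with zero set $R$ and with $dF\ne0$ on $R$, and a holomorphic map $v:R\to\C^2$ with $dF(v)=1$. The map
$$
\Psi(\zeta,s):=\zeta+s\,v(\zeta),\qquad(\zeta,s)\in R\times\C,
$$
is biholomorphic near each compact subset of $R\times\{0\}$. There we have $F\circ\Psi=s+O(s^2)$, and Lebesgue measure pulls back to $(1+O(|s|))\,d\sigma(\zeta)\,dA(s)$. Here $dA$ is area measure and $d\sigma=\frac i2\theta\wedge\bar\theta$, where $\theta$ is the nowhere vanishing holomorphic $1$-form on $R$ defined by $\Psi^\ast(dz_1\wedge dz_2)=\theta\wedge ds$ at $s=0$. Therefore
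$$
m(f)=|f|^pe^{-\varphi_0}\,d\sigma
$$
with $\varphi_0$ strictly subharmonic on $R$. Extend $\varphi_0$ to a smooth function on $\C^2$. By Cartan's Theorem B, we may also extend the functions $Jy$ to entire functions depending linearly on $y$. For $f\in\mathcal O(B)$ we let $Sf$ mean $S(f|_{R_0})$.

Fix $z_0\in R_0$. Let $\chi\ge0$ be a smooth convex function that vanishes on $B'$ and satisfies $\varphi_0+\chi>\varphi_0(z_0)+1$ on $\overline{\mathbb B}_3\setminus B$. Define
$$
\varphi_t:=\varphi_0+\chi+t\,Q,\qquad Q:=(9+|z|^2)|F|^2,\qquad t>0.
$$
The Levi form of $Q$ is $9|dF|^2+\sum_j|z_j\,dF+F\,dz_j|^2$. It is nonnegative, and it vanishes only on vectors tangent to $R$ at points of $R$. On nonzero vectors of this kind the Levi form of $\varphi_0$ is positive. By compactness, $\varphi_t$ is strictly psh near $\overline{\mathbb B}_3$ for all large $t$.

Outside any neighborhood of $R\cap\overline{\mathbb B}_3$, the function $te^{-\varphi_t}$ tends to zero uniformly on $\overline{\mathbb B}_3$. Since $Q\ge9|F|^2$, integration in the coordinates $(\zeta,s)$ gives
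$$
\limsup_{t\to\infty}\ t\int_{\mathbb B_3}|Jy|^pe^{-\varphi_t}\le\frac\pi9\int_Rm(Jy)\le\frac{2\pi}9\|y\|^p,
$$
uniformly for $\|y\|\le1$. For large $t$, the tube $\Psi(R_0\times\{|s|<t^{-1/2}\})$ lies in $B'$. On this tube $\varphi_t\circ\Psi\le\varphi_0(\zeta)+11$, and the Jacobian factor is at least $1/2$. The mean-value inequality in $s$ then yields
$$
t\int_B|f|^pe^{-\varphi_t}\ge\frac\pi2e^{-11}\int_{R_0}m(f)\ge\frac\pi2e^{-11}\,3^{-p}\|Sf\|^p,\qquad f\in\mathcal O(B).
$$
Thus \eqref{eq:weight} holds for $\varphi_t$ and $c=t$ when $t$ is large. Fix such a $t$.

Let $a$ be the minimum of $\varphi_t$ on $\overline{\mathbb B}_3$. Since $\varphi_t(z_0)=\varphi_0(z_0)$, it is attained in $B$. Let $\vartheta$ be a smooth convex nondecreasing function with $\vartheta(u)=0$ for $u\le1/2$ and $\vartheta(u)=u-1$ for $u\ge3/2$. Then $\varphi:=\vartheta(\varphi_t-a)$ is psh, nonnegative, and zero near a minimum point. Moreover $|\varphi-(\varphi_t-a)|\le1$ on $\overline{\mathbb B}_3$. Hence \eqref{eq:weight} holds with $c=te^{-a}$.
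\end{proof}

\subsection{Proof of Theorem \ref{th:p>2}}
$(1)$ Let $X_1,X_2,\dots$ be the sequence of generic subspaces chosen at the beginning of this section. Put $B_1:=\mathbb B_1$. Given $B_l$, apply Proposition \ref{prop:weight} to $X_l$ and $B_l$ to obtain $\varphi_l$, $c_l$, $J_l$ and $S_l$. Then let $B_{l+1}\subset B_l$ be a ball on which $\varphi_l$ vanishes. In this way
\begin{equation}\label{eq:nest}
\varphi_j=0\ \text{ on }B_l\qquad\text{whenever }j<l.
\end{equation}
Put $\nu_0:=1$. Choose positive integers $k_1<k_2<\cdots$ growing so fast that the numbers $\nu_l:=1+pk_l/2$ satisfy
\begin{equation}\label{eq:fast}
\|\varphi_l\|_{C^l(\overline{\mathbb B}_3)}\le2^{-l}\,\nu_l/\nu_{l-1}.
\end{equation}
Then $\Phi:=\sum_l\varphi_l/\nu_l$ is smooth, psh and nonnegative on $\mathbb B_3$. By \eqref{eq:nest} and \eqref{eq:fast},
\begin{equation}\label{eq:sandwich}
\nu_l\Phi\ge\varphi_l\ \text{ on }\mathbb B_3,\qquad\nu_l\Phi\le\varphi_l+1\ \text{ on }B_l.
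\end{equation}

Let $\beta\ge0$ be a smooth convex radial function on $\C^2$ with $\beta=0$ on $\mathbb B_1$ and $\beta=1$ on $\partial\mathbb B_2$. Define
$$
\Omega:=\left\{(z,w,\xi)\in\mathbb B_3\times\C\times\C^{n-3}:\ |w|^2e^{\Phi(z)}+|\xi|^2+\beta(z)<1\right\}.
$$
This is a bounded domain lying over $\mathbb B_2$, and its defining function is smooth and psh. At a boundary point with $(w,\xi)\ne0$, the derivative in $(w,\xi)$ does not vanish. At a boundary point with $(w,\xi)=0$ we have $d\beta\ne0$. So $\Omega$ is pseudoconvex with $C^\infty$ boundary.

For $f\in\mathcal O(\mathbb B_2)$, integration over the fibres gives
\begin{equation}\label{eq:mode}
\int_\Omega|f(z)w^{k_l}|^p=\gamma_l\int_{\mathbb B_2}|f|^p(1-\beta)^{\nu_l+n-3}e^{-\nu_l\Phi},
\end{equation}
where $\gamma_l>0$ is a constant. For $G\in A^p(\Omega)$, let $G_l(z)$ be the coefficient of $w^{k_l}$ in the Taylor expansion of $G(z,w,0)$. The function $G_l(z)w^{k_l}$ is obtained by averaging the rotations of $G$ in $(w,\xi)$ against a character. Its $L^p$ norm is therefore at most that of $G$. Define
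$$
\widetilde J_ly:=(J_ly)(z)\,w^{k_l},\qquad\widetilde S_lG:=S_l(G_l|_{B_l}).
$$
Then $\widetilde S_l\widetilde J_l=\mathrm{id}_{X_l}$. Since $\beta=0$ on $B_l$, we infer from \eqref{eq:weight}, \eqref{eq:sandwich} and \eqref{eq:mode} that
$$
\int_\Omega|\widetilde J_ly|^p\le\frac{C_0\gamma_l}{c_l}\,\|y\|^p,\qquad\|\widetilde S_lG\|^p\le\frac{e\,C_0c_l}{\gamma_l}\int_\Omega|G|^p.
$$
So each $X_l$ factors through $A^p(\Omega)$ with constant $(eC_0^2)^{1/p}$. This proves $(1)$.

$(2)$ By a theorem of Davie \cite{Davie}, for $p>2$ there is a closed subspace $Z\subset\ell^p$ without the approximation property. Let $Z_1\subset Z_2\subset\cdots$ be finite-dimensional subspaces with dense union in $Z$. Suppose that $A^p(\Omega)$ is isomorphic to a complemented subspace of $L^p(\mu)$. By $(1)$, there are maps
$$
J'_l:Z_l\to L^p(\mu),\qquad S'_l:L^p(\mu)\to Z_l
$$
with uniformly bounded norms and $S'_lJ'_l=\mathrm{id}_{Z_l}$. Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The ultrapower $Y$ of $L^p(\mu)$ along $\mathcal U$ is again an $L^p$ space (cf. \cite{He}). The map $z\mapsto(J'_lz)_l$, defined on $\bigcup Z_l$, extends to a bounded operator $J':Z\to Y$. Since $Z$ is reflexive, the weak limit
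$$
S'\big((f_l)_l\big):=\lim_{\mathcal U}S'_lf_l
$$
defines a bounded operator $S':Y\to Z$, and $S'J'=\mathrm{id}_Z$. Thus $Z$ is isomorphic to a complemented subspace of an $L^p$ space. It therefore has the approximation property, which is a contradiction.

\begin{problem}
The finite-dimensional subspaces used above cannot exclude a Schauder basis. Is there a bounded pseudoconvex domain for which $A^p(\Omega)$, $p>2$, fails the approximation property?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Be} B. Berndtsson, \emph{Uniform estimates with weights for the $\db$-equation}, J. Geom. Anal. \textbf{7} (1997), 195--215.

\bibitem{Bers} L. Bers, \emph{Automorphic forms and Poincar\'e series for infinitely generated Fuchsian groups}, Amer. J. Math. \textbf{87} (1965), 196--214.

\bibitem{CE} D. Chakrabarti and L. D. Edholm, \emph{Projections onto $L^p$-Bergman spaces of Reinhardt domains}, Adv. Math. \textbf{451} (2024).

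\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{CX} B.-Y. Chen and Y. Xiong, \emph{Some properties of the $p$-Bergman kernel and metric}, arXiv preprint, 2022.

\bibitem{CZ} B.-Y. Chen and L. Zhang, \emph{On the $p$-Bergman theory}, Adv. Math. \textbf{405} (2022); arXiv:2106.01800.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque \textbf{77} (1980), 11--66.

\bibitem{Davie} A. M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

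\bibitem{Da} E. B. Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem{F} A. Fletcher, \emph{Local rigidity of infinite-dimensional Teichm\"uller spaces}, J. London Math. Soc. \textbf{74} (2006), 26--40.

\bibitem{FS} J. E. Forn{\ae}ss and N. Sibony, \emph{Smooth pseudoconvex domains in $\C^2$ for which the corona theorem and $L^p$ estimates for $\db$ fail}, in: Complex Analysis and Geometry, Plenum, New York, 1993, 209--222.

\bibitem{FW} F. Forstneri\v c and E. F. Wold, \emph{Bordered Riemann surfaces in $\C^2$}, J. Math. Pures Appl. \textbf{91} (2009), 100--114.

\bibitem{G} B. G\"uneysu, \emph{Covariant Schr\"odinger Semigroups on Riemannian Manifolds}, Birkh\"auser, 2017.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{He} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

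\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. \textbf{44} (1977), 893--904.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Li} X.-D. Li, \emph{$L^p$-estimates and existence theorems for the $\db$-operator on complete K\"ahler manifolds}, Adv. Math. \textbf{224} (2010), 620--647.

\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Contributions to the theory of the classical Banach spaces}, J. Funct. Anal. \textbf{8} (1971), 225--249.

\bibitem{MY} N. Mok and S.-T. Yau, \emph{Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. \textbf{39}, Part 1 (1983), 41--59.

\bibitem{Pe} A. Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

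\bibitem{PSW} R. Pellikaan, B.-Z. Shen and G. J. M. van Wee, \emph{Which linear codes are algebraic-geometric?}, IEEE Trans. Inform. Theory \textbf{37} (1991), 583--602.

\bibitem{St} K.-T. Sturm, \emph{On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds}, J. Funct. Anal. \textbf{118} (1993), 442--453.

\bibitem{Yau} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\bibitem{Z} Y. E. Zeytuncu, \emph{$L^p$ regularity of weighted Bergman projections}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2959--2976.

\end{thebibliography}

\end{document}
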